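\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\Htwo}{H^2_{\bf ball}}
\newcommand{\Hinf}{H^\infty_{\bf ball}}
\newcommand{\ev}{\operatorname{ev}}
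\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Free divisors and the Blaschke condition on noncommutative balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the zero sets of the noncommutative Hardy spaces $\Htwo$ and $\Hinf$. The zeros of a free holomorphic function $f$ are the $n$-tuples of matrices $X$, of all sizes, such that
$$X_1X_1^*+\cdots+X_nX_n^*<I\quad\text{and}\quad \det f(X)=0.$$
Counted with multiplicities, they form the free divisor of $f$. We prove that every free divisor is, in a unique way, a locally finite sum of irreducible free divisors $V_j$, and that an irreducible divisor occurs in this sum as soon as its support lies in the zero set. We then show that the divisor belongs to a function in $\Htwo$ if and only if it belongs to an inner function, if and only if it satisfies a Blaschke condition $\sum_j\delta(V_j)<\infty$, in which each term depends on one component only.

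For the components defined by monic linear pencils, we compute $\delta(V)$ as a constrained capacity of a completely positive map. This leads to a Jensen formula for noncommutative polynomials. All the results hold for functions with square matrix coefficients.
\end{abstract}

\maketitle

\section*{Introduction}

A sequence $\{a_j\}$ in the unit disc is the zero sequence of a function in $H^2$ if and only if it is the zero sequence of an inner function, if and only if $\sum_j(1-|a_j|)<\infty$. Together with Jensen's formula and harmonic majorants, this theorem is the starting point of the theory of Hardy spaces \cite{Du}. In the unit ball of $\CC^n$, $n\ge2$, the Henkin--Skoda theorem gives an analogue for the Nevanlinna class, but the zero sets of $H^p$ vary with $p$ (see \cite{Ru}).

Much of the theory of Hardy spaces has a {\it free} counterpart on the ball of strict row contractions. It includes a Beurling theorem and inner-outer factorization (\cite{Po-charact}, \cite{ArPo}, \cite{DP}), a theory of free holomorphic functions \cite{Po-holomorphic}, and Popescu's characterization of $\Htwo$ by free pluriharmonic majorants \cite{Po-majorants}. The purpose of this paper is to add the description of the zero sets.

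We first fix some notation. Let $\FF_n^+$ be the unital free semigroup on $n$ generators, let $|\alpha|$ be the length of $\alpha\in\FF_n^+$, and let $Z_\alpha$ be the corresponding monomial in the noncommuting indeterminates $Z_1,\ldots,Z_n$. Write $M_k$ for the $k\times k$ complex matrices, and set
$$\bB_N:=\Big\{X\in M_N^n:\ \|X\|:=\Big\|\sum_{i=1}^nX_iX_i^*\Big\|^{1/2}<1\Big\},\qquad \bB:=\bigsqcup_{N\ge1}\bB_N.$$
A series $f=\sum_\alpha a_\alpha Z_\alpha$ with $a_\alpha\in M_k$ is in $\Htwo(M_k)$ if $\|f\|_2:=\|\sum a_\alpha^*a_\alpha\|^{1/2}<\infty$. It is {\it free holomorphic} if $f_r:=f(rZ)$ is in $\Htwo(M_k)$ for all $0<r<1$. In that case $f(X):=\sum_p\sum_{|\alpha|=p}a_\alpha\otimes X_\alpha$ converges on $\bB$, and $f\in\Hinf(M_k)$ if $\|f\|_\infty:=\sup_{\bB}\|f(X)\|<\infty$. For $f\in\Htwo(M_k)$ we put
$$\Delta(f):=\det\Big(\sum_\alpha a_\alpha^*a_\alpha\Big)^{1/2}.$$
The matrix $\sum a_\alpha^*a_\alpha$ is the value at the origin of the least pluriharmonic majorant of $f^*f$ found in \cite{Po-majorants}. If $k=1$, then $\Delta(f)=\|f\|_2$.

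We call $f$ {\it nondegenerate} if $f(X)$ is invertible for some $X\in\bB$. Every nonzero scalar function is nondegenerate (see \cite[Section 3]{JMS}). The {\it zero set} and the {\it divisor} of such a function are
$$\cZ(f):=\{X\in\bB:\ \det f(X)=0\},\qquad \nu_f(X):=\operatorname{ord}_X\big(\det f|_{\bB_N}\big)\quad (X\in\bB_N).$$
The order of vanishing is $\infty$ on any level where $\det f$ is identically zero. Note that $\nu_{fg}=\nu_f+\nu_g$ and $\nu_{f\oplus I}=\nu_f$.

Earlier work on zeros follows two lines. For polynomials, Klep and Vol\v ci\v c \cite{KV} and Helton, Klep, and Vol\v ci\v c (\cite{HKV1}, \cite{HKV2}) matched the components of the determinantal zero set with the irreducible factors in Cohn's factorization theory \cite{Co}. These results use matrices of arbitrary norm. For analytic functions, the work has centered on {\it directional} zeros, that is, pairs $(X,y)$ with $y^*f(X)=0$. They underlie the Blaschke--singular--outer factorization of Jury, Martin, and Shamovich \cite{JMS} and the analytic Bergman Nullstellensatz of Augat, Martin, and Shamovich \cite{AMS}. The closest result to ours is the noncommutative Blaschke condition of Kumar and Sampat \cite{KS}. It characterizes the collections of directional zeros of bounded functions with $f(0)\ne0$, by a saturation condition and a supremum, over all finite lists of pairs, of a cost computed from Stein equations. Prescribing directional zeros is a linear condition on $f$. Here the directions are not given, and the functions that are singular on a given set do not form a linear space.

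In Section 1, we attach to a nondegenerate function a tuple of operators whose spectral theory records its zeros. In Section 2, we use it to factor inner functions into irreducible ones.

In Section 3, we prove that divisors have unique decompositions. A {\it free divisor} is a function $D:\bB\to\{0,1,\ldots,\infty\}$ such that, for each $r\in(0,1)$, the function $D_r(X):=D(rX)$ is the divisor of a nondegenerate function in some $\Htwo(M_k)$. Its support is $|D|:=\{D>0\}$. A sum of free divisors is {\it locally finite} if only finitely many terms are nonzero on each $r\bB$, $r<1$. Such a sum is again a free divisor, and so is $\nu_f$ for each nondegenerate free holomorphic $f$. A nonzero free divisor is {\it irreducible} if it is not the sum of two nonzero free divisors. We show that every free divisor is uniquely a locally finite sum
$$D=V_1+V_2+\cdots$$
of irreducible ones, and that an irreducible $V$ occurs in this sum if and only if $|V|\subset|D|$ (Theorem \ref{unique}). This is an analytic counterpart of the results of \cite{HKV1} and \cite{HKV2}.

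Section 4 contains the main result. For an irreducible free divisor $V$, define
$$\delta_k(V):=\inf\{1-|\det g(0)|:\ g\in\Hinf(M_k),\ \|g\|_\infty\le1,\ \nu_g=V\},$$
with $\inf\emptyset=\infty$. When $n=1$, the irreducible divisors correspond to the points $a$ of the disc, and $\delta_k=1-|a|$. We prove (Theorem \ref{main}) that $D=\sum_jV_j$ is dominated by the divisor of a nondegenerate function in $\Htwo(M_k)$ if and only if it is the divisor of a $k\times k$ inner function, if and only if
$$\sum_j\delta_k(V_j)<\infty.$$
Thus the relative position of the components plays no role. No assumption is made at the origin.

In Section 5, we compute the weights of the divisors $V_C$ of the pencils $I-\sum_iC_iZ_i$, where $C$ is an irreducible $n$-tuple of matrices. These account for all the components of polynomials invertible at the origin. With $\Phi(P):=\sum_iC_i^*PC_i$, we find that
$$\frac1{(1-\delta_k(V_C))^2}=\inf\Big\{\frac{\det\Phi(P)}{\det P}:\ 0<P\le\Phi(P),\ \rank(\Phi(P)-P)\le k\Big\}.$$
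The infimum over all $P>0$ is Gurvits' capacity \cite{Gu}, which Mai and Speicher \cite{MS} have related to Fuglede--Kadison determinants. For other components we have no closed formula for the weight. We end with a Jensen formula, which evaluates a two-sided Szeg\H o infimum of a polynomial in terms of its zeros.

\section{A linear model for the zeros}

In this section we express the determinant of a function in $\Htwo(M_k)$ as a perturbation determinant. We also construct points of $\bB$ that test the invertibility of polynomials in the operators of the model.

Let $\cF$ be the Fock space of all series $h=\sum h_\alpha Z_\alpha$ with $h_\alpha\in\CC^k$ and $\sum\|h_\alpha\|^2<\infty$. Let $R_ih:=hZ_i$ be the right creation operators, and let $\varepsilon h:=h(0)$. A function $\varphi\in\Htwo(M_k)$ is {\it inner} if left multiplication by $\varphi$ is an isometry of $\cF$. Throughout the paper, inner functions are square.

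We use the following facts from \cite{Po-charact} and \cite{Po-holomorphic}. The norm $\|g\|_\infty$ is the norm of left multiplication by $g$, so $\|g\|_2\le\|g\|_\infty$. A closed subspace $\cN\subset\cF$ invariant under $R_1,\ldots,R_n$ equals $\bigoplus_\alpha R_\alpha\cW$, where $\cW:=\cN\ominus\sum_iR_i\cN$ is its wandering subspace. It has the form $\varphi\cF$ with $\varphi$ inner exactly when $\dim\cW=k$, and then the columns of $\varphi$ are an orthonormal basis of $\cW$.

The joint spectral radius of $X\in M_N^n$ is $\rho(X):=\lim_p\|\sum_{|\alpha|=p}X_\alpha X_\alpha^*\|^{1/2p}$. Its square is the spectral radius of $\sum_iX_i\otimes\overline X_i$, so $\rho$ is continuous. If $\rho(X)<1$, then conjugation by $(\sum_\alpha X_\alpha X_\alpha^*)^{1/2}$ carries $X$ into $\bB_N$. In particular, free holomorphic functions are defined at $X$.

\begin{lemma}\label{schwarz}
If $\|g\|_\infty\le1$ and $X\in\cZ(g)$, then $|\det g(0)|\le\|X\|$.
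\end{lemma}
\begin{proof}
We may assume that $X\ne0$. Let $v$ be a unit vector in $\ker g(X)$. The map $t\mapsto g(tX/\|X\|)v$ is bounded by $1$ on the disc and vanishes at $t=\|X\|$. By the Schwarz lemma, $\|(g(0)\otimes I)v\|\le\|X\|$. So the contraction $g(0)$ has a singular value at most $\|X\|$.
\end{proof}

For $X\in M_N^n$, consider the row operators
$$\bR:=[R_1\otimes I,\ldots,R_n\otimes I],\qquad \bX:=[I\otimes X_1,\ldots,I\otimes X_n]$$
from $(\cF\otimes\CC^N)^n$ to $\cF\otimes\CC^N$. Since $\|(\bX\bR^*)^p\|^2=\|\sum_{|\alpha|=p}X_\alpha X_\alpha^*\|$, the spectral radius of $\bX\bR^*$ is $\rho(X)$. Conjugation by the unitaries $h(Z)\mapsto h(e^{it}Z)$ shows that its spectrum is invariant under rotations. If $\rho(X)<1$, the evaluation map $\ev_X(h\otimes v):=h(X)v$ satisfies
$$\ev_X=(\varepsilon\otimes I)(I-\bX\bR^*)^{-1}.$$
Since $\bR-\bX=(I-\bX\bR^*)\bR$, the sequence
\begin{equation}\label{exact}
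0\longrightarrow(\cF\otimes\CC^N)^n\xrightarrow{\ \bR-\bX\ }\cF\otimes\CC^N\xrightarrow{\ \ev_X\ }\CC^k\otimes\CC^N\longrightarrow0
\end{equation}
is exact. This remains true with any Hilbert space in place of $\CC^k$.

Let $f\in\Htwo(M_k)$, and fix a {\it base point} $Y\in\bB_N$ at which $f$ is invertible. We write $f\otimes I$ for the operator $\CC^k\otimes\CC^N\to\cF\otimes\CC^N$ induced by the columns of $f$. Since $\ev_Y(f\otimes I)=f(Y)$, every $h\in\cF\otimes\CC^N$ has a unique representation
\begin{equation}\label{division}
h=(\bR-\bY)y+(f\otimes I)v.
\end{equation}
Define $\bA^fh:=y$. Explicitly,
\begin{equation}\label{explicit}
\bA^I=\bR^*(I-\bY\bR^*)^{-1},\qquad \bA^f=\bA^I\big[I-(f\otimes I)f(Y)^{-1}\ev_Y\big].
\end{equation}
Thus $\bA^f$ is an $nN\times N$ matrix of bounded operators on $\cF$. We list its entries as $A^f=(A^f_s)$, $1\le s\le nN^2$. This is a backward shift realization of $f^{-1}$; realizations about a matrix center are studied in \cite{KMT}.

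\begin{lemma}\label{model}
The operators $A_s^f$ have the following properties.
\begin{enumerate}
\item[(i)] $A_s^f$ annihilates the columns of $f$. The difference $A_s^f-A_s^I$ has finite rank, and tends to $0$ in norm as $\|f-I\|_2\to0$.
\item[(ii)] $A_s^fR_i$ is a linear combination of $I$ and the operators $A^f_{s'}$, with coefficients independent of $f$. Hence, if $\cM$ is invariant under $A^f$, so is the span of the spaces $R_\alpha\cM$.
\item[(iii)] If $f=\varphi\psi$ with $\varphi$ inner and $\psi\in\Htwo(M_k)$, then $A_s^f\varphi=\varphi A_s^\psi$.
\item[(iv)] A closed subspace $\cN$ containing the columns of $f$ has the form $\varphi\cF$, with $\varphi$ inner, if and only if it is invariant under all $R_i$ and all $A_s^f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{division} and \eqref{explicit}. The first assertion of (ii) is the identity $\bA^f\bR=I+\bA^f\bY$, read entrywise, and the second follows by induction on $|\alpha|$. Multiplying the representation \eqref{division} for $\psi$ by $\varphi$ gives (iii), and hence the direct implication in (iv).

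Conversely, let $\cN$ be invariant, with wandering subspace $\cW$. By \eqref{exact}, the codimension of $(\bR-\bY)(\cN\otimes\CC^N)^n$ in $\cN\otimes\CC^N$ is $N\dim\cW$. By \eqref{division} and invariance under $A^f$, it is $Nk$. Therefore $\dim\cW=k$.
\end{proof}

On the level $Nl$ we use the base point $Y\otimes I_l$, still denoted by $Y$. Then $\bA^f$ becomes $\bA^f\otimes I_l$. For $X\in M_{Nl}^n$, put
$$S^f(X):=(\bX-\bY)(\bA^f\otimes I_l).$$
By \eqref{explicit},
\begin{equation}\label{free}
I-S^I(X)=(I-\bX\bR^*)(I-\bY\bR^*)^{-1}.
\end{equation}

\begin{lemma}\label{determinant}
If $X\in M_{Nl}^n$ and $\rho(X)<1$, then
$$\det\big[(I-S^I(X))^{-1}(I-S^f(X))\big]=\frac{\det f(X)}{\det f(Y)}.$$
\end{lemma}
\begin{proof}
Let $G$ be the operator in brackets. We have $(I-S^f(X))(\bR-\bY)=\bR-\bX$, and the same holds with $I$ in place of $f$. So $G$ is the identity on $\ker\ev_Y$. By \eqref{free}, $\ev_YG(f\otimes I)=\ev_X(f\otimes I)=f(X)$. Hence $G$ induces $f(X)f(Y)^{-1}$ on the finite dimensional quotient by $\ker\ev_Y$.
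\end{proof}

The next lemma adapts to the ball an idea from \cite{KV}, namely that the zeros of a pencil detect the spectra of polynomials in its coefficients.

\begin{lemma}\label{test}
Let $w$ be a polynomial without constant term in $nN^2$ noncommuting variables, such that $\|w(A^I)\|<1$. Then there are $l\ge1$ and $X\in\bB_{Nl}$ with the following property. For every $f\in\Htwo(M_k)$ invertible at $Y$, the matrix $f(X)$ is invertible if and only if $I-w(A^f)$ is invertible.
\end{lemma}
\begin{proof}
Write $w=\sum_{1\le|\beta|\le d}w_\beta\zeta_\beta$. We define two matrices of linear forms, indexed by the words of length less than $d$. The matrix $Q'$ has the entry $\zeta_s$ at $(\beta,\beta s)$, the matrix $Q''$ has the entry $\sum_sw_{\beta s}\zeta_s$ at $(\beta,\emptyset)$, and all other entries are zero. Then $Q'$ is strictly triangular. The matrix $(I-Q')^{-1}Q''$ is supported in the column $\emptyset$, with diagonal entry $w$. Consequently, $I-(Q'+tQ'')(A^f)$ is invertible if and only if $I-tw(A^f)$ is.

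Each $A_s^f$ is obtained by multiplying $\bA^f$ by a scalar row and a scalar column. Hence, for any matrix $Q$ of linear forms of the above size,
$$Q(A^f)=U_Q(\bA^f\otimes I_l)U.$$
Here $U_Q$ and $U$ are scalar matrices independent of $f$, the matrix $U_Q$ is linear in $Q$, and $U$ and $l$ are fixed. Define $X(Q)\in M_{Nl}^n$ by $\bX(Q):=\bY+UU_Q$. Since $I-ab$ and $I-ba$ are invertible simultaneously, so are $I-Q(A^f)$ and $I-S^f(X(Q))$.

Let $Q$ move along the segments from $0$ to $Q'$ and from $Q'$ to $Q'+Q''$. Along this path $I-Q(A^I)$ is invertible, and by \eqref{free} so is $I-\bX(Q)\bR^*$. Since the spectrum of $\bX(Q)\bR^*$ is invariant under rotations, $\rho(X(Q))$ is never $1$. It starts at $\rho(Y)<1$, so $\rho(X(Q'+Q''))<1$. By Lemma \ref{determinant}, any $X\in\bB_{Nl}$ similar to $X(Q'+Q'')$ has the required property.
\end{proof}

\section{Factorization into irreducible inner functions}

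In this section we distribute the zeros of a function in $\Htwo(M_k)$ among irreducible inner factors. We then show that the divisor of such a factor does not split on a smaller ball.

A nondegenerate, nonconstant inner function $\chi$ is {\it irreducible} if it is not a product of two nonconstant inner functions. By Lemma \ref{model}, this means that no closed subspace strictly between $\chi\cF$ and $\cF$ is invariant under all $R_i$ and $A_s^\chi$. In particular, $\chi\oplus I$ is irreducible if $\chi$ is, so functions of different sizes can be brought to a common size. We call $\nu_\chi$ an {\it elementary divisor} if $\chi$ is irreducible and $\nu_\chi\ne0$.

The following proof is modeled on Potapov's factorization \cite{Pot} and Ringrose's triangular forms \cite{Ri}.

\begin{theorem}\label{factor}
Let $f\in\Htwo(M_k)$ be nondegenerate. Then there is an at most countable family of irreducible $k\times k$ inner functions $\chi_j$ such that $\sum_j(1-|\det\chi_j(0)|)<\infty$,
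$$\nu_f=\sum_j\nu_{\chi_j},\qquad\text{and}\qquad|\det f(0)|\le\Delta(f)\prod_j|\det\chi_j(0)|.$$
The sum of the divisors is locally finite.
\end{theorem}
\begin{proof}
By Lemma \ref{model}, the closed subspace generated by the columns of $f$ under $R_1,\ldots,R_n$ is $\theta\cF$ for an inner function $\theta$. Thus $f=\theta F$, where the columns of $F$ generate $\cF$. Since $\ev_X$ is continuous and onto, $F(X)$ is onto for every $X\in\bB$. Moreover, $\Delta(f)=\Delta(F)\ge|\det F(0)|$. Therefore
\begin{equation}\label{innerpart}
\nu_f=\nu_\theta,\qquad|\det f(0)|\le\Delta(f)|\det\theta(0)|.
\end{equation}

By Lemma \ref{model}(iv), the family of all subspaces $\varphi\cF\supset\theta\cF$, with $\varphi$ inner, is closed under intersections and closed spans. Let $\cC$ be a maximal chain in this family. It contains $\theta\cF$ and $\cF$ and is closed under the same operations. Write each $\cN\in\cC$ as $\varphi_\cN\cF$. If $\cN\subset\cN'$, then $\varphi_\cN=\varphi_{\cN'}\psi$ for a nondegenerate inner function $\psi$, which we call the factor of the interval $(\cN,\cN')$. Put $d(\cN,\cN'):=|\det\psi(0)|$. This number lies in $[0,1]$ and is multiplicative over adjacent intervals.

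Call an interval a {\it gap} if its endpoints are distinct and no element of $\cC$ lies strictly between them. Let $\{\chi_j\}$ be the factors of the gaps. They are irreducible by the maximality of $\cC$, and $|\det\chi_j(0)|<1$ because they are nonconstant.

The entries of $\psi(0)$ are the inner products of the columns of $\varphi_\cN$ with those of $\varphi_{\cN'}$. So $d(\cN,\cN')^2$ is the Gram determinant of the projections of either set of columns onto the span of the other. The projection onto the wandering subspace of $\cN$ is $P_\cN-\sum_iR_iP_\cN R_i^*$, and it is strongly continuous along monotone nets in $\cC$. Hence $d\to1$ when one endpoint is fixed and the other tends to it monotonically.

Fix $r\in(0,1)$. We claim that $\cC$ can be cut into finitely many intervals, each of which is a gap or has $d>r$. Let $\cN$ be the supremum of the elements that can be reached from $\theta\cF$ by finitely many such intervals. By the continuity just proved, $\cN$ can be reached. If $\cN\ne\cF$, then $\cN$ either has an immediate successor or is the intersection of the larger elements of $\cC$. In both cases a larger element can be reached, a contradiction. This proves the claim.

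In an interval with $d>r$, the product of $|\det\chi_j(0)|$ over the gaps that it contains exceeds $r$. Hence $\sum_j(1-|\det\chi_j(0)|)<\infty$, and there are at most countably many gaps. By Lemma \ref{schwarz}, neither the factor of such an interval nor the factors of its gaps have zeros in $r\bB$. So $\nu_\theta=\sum_j\nu_{\chi_j}$ on $r\bB$, with finitely many nonzero terms. Finally, multiplicativity gives $|\det\theta(0)|\le\prod_j|\det\chi_j(0)|$, and \eqref{innerpart} completes the proof.
\end{proof}

\begin{theorem}\label{restrict}
If $V$ is an elementary divisor and $0<r<1$, then $V_r$ is elementary or zero.
\end{theorem}
\begin{proof}
Let $V=\nu_\chi$ with $\chi$ irreducible, and apply the preceding proof to $\chi_r$. Suppose that two of the gap factors have zeros. Cutting the chain between them, we obtain $\chi_r=\varphi\psi$, where $\varphi$ is inner, $\psi\in\Htwo(M_k)$, and both have zeros.

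The operator $\Lambda h:=h_r$ on $\cF$ has dense range and satisfies $\Lambda R_i=rR_i\Lambda$. Choose a base point $Y\in r\bB$ for $\chi$, and use $Y/r$ as the base point for $\chi_r$. Applying $\Lambda$ to \eqref{division}, we see that $A_s^{\chi_r}\Lambda=r\Lambda A_s^\chi$. Hence $\cN:=\Lambda^{-1}(\varphi\cF)$ contains $\chi\cF$ and is invariant under all $R_i$ and $A_s^\chi$. Since $\varphi\cF\ne\cF$, we have $\cN\neq\cF$. Therefore $\cN=\chi\cF$.

Now let $\psi(X)v=0$, where $X\in\bB$ and $v\ne0$. Then also $\chi(rX)v=0$. By \eqref{exact}, there are $y$ and $y'$ such that
$$(\psi\otimes I)v=(\bR-\bX)y,\qquad(\chi\otimes I)v=(\bR-r\bX)y'.$$
Apply $\varphi$ to the first equation and $\Lambda$ to the second. Since $\bR-\bX$ is injective, we get $\varphi y=r\Lambda y'$. Thus the components of $y'$ lie in $\cN$, say $y'=\chi y''$. Cancelling $\chi$ in the second equation gives $v=(\bR-r\bX)y''$. Applying $\ev_{rX}$, we obtain $v=0$, a contradiction.
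\end{proof}

\section{Separation of components and unique decomposition}

The main step of this section produces a single matrix point that lies on a given elementary divisor and on none of the other divisors of a given family. The unique decomposition follows from it.

Let $f_1,f_2,\ldots$ be a finite or infinite sequence of nondegenerate functions in $\Htwo(M_k)$. In the infinite case, assume that $\|f_j-I\|_2\to0$. Since $\|\ev_Y\|\le2$ for $\|Y\|\le1/2$, all but finitely many $f_j$ are invertible on $\frac12\bB$. The determinants of the others are not identically zero on some common level. So there is a common base point $Y\in\bB_N$; we fix any such point.

Put $f_0:=I$, and let $\cF_0,\cF_1,\ldots$ be copies of $\cF$. Let $\cA$ be the norm closed unital algebra generated by the operators
$$T_s:=\bigoplus_{j\ge0}A_s^{f_j}\quad\text{on}\quad\bigoplus_{j\ge0}\cF_j.$$
We write its elements as $x=\bigoplus_jx_j$ and consider the closed ideal
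$$\cJ:=\{x\in\cA:\ x_0=0\}.$$
The operators $R_i$ act on the direct sum diagonally. By the rank on $\cF_j$ of a matrix $E\in M_p(\cJ)$ we mean its rank on $\cF_j\otimes\CC^p$.

\begin{lemma}\label{ideal}
The ideal $\cJ$ has the following properties.
\begin{enumerate}
\item[(i)] Each $x\in\cJ$ is compact and is a norm limit of polynomials in $T$ without constant term. Moreover, $xR_i\in\cJ$.
\item[(ii)] For each $X\in\bB_{Nl}$ there is an idempotent $E\in M_{Nl}(\cJ)$ whose rank on each $\cF_j$ is the order of the zero of $\det f_j(Y+t(X-Y))$ at $t=1$.
\item[(iii)] If every idempotent matrix over $\cJ$ has the same rank on $\cF_j$ as on $\cF_1$, then $\nu_{f_j}=\nu_{f_1}$.
\item[(iv)] If $e\in\cJ$ is an idempotent with $e_1\ne0$, then there is $X$ in some $\bB_{Nl}$ such that $f_1(X)$ is singular and $f_j(X)$ is invertible whenever $e_j=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemma \ref{model}(i), for each $x\in\cA$ the differences $x_j-x_0$ are compact and tend to zero in norm. So the elements of $\cJ$ are compact. Write $x\in\cJ$ as $\lambda I+x'$, where $x'$ is a limit of polynomials without constant term. Since $x'_0$ annihilates the constants, $\lambda=0$. Lemma \ref{model}(ii) now gives $xR_i\in\cA$, and clearly $(xR_i)_0=0$.

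(ii) Let $S:=\bigoplus_jS^{f_j}(X)\in M_{Nl}(\cA)$. The set $\Omega:=\{t\in\CC:\ \|Y+t(X-Y)\|<1\}$ is open and convex, and contains $0$ and $1$. For $t\in\Omega$, the operator $I-tS^I(X)$ is invertible by \eqref{free}. Hence $I-tS$ is a compact perturbation of an invertible operator. By the analytic Fredholm theorem, it is invertible outside a discrete subset of $\Omega$. Thus a small circle around $1$ lies in the unbounded component of the resolvent set of $S$. It follows that the Riesz idempotent $E$ of $S$ at $1$ belongs to $M_{Nl}(\cA)$. Its component on $\cF_0$ is zero.

By the Weinstein--Aronszajn formula \cite[Chapter IV, \S6]{Ka}, the algebraic multiplicity of the eigenvalue $1$ of $S^{f_j}(X)$ is the order at $t=1$ of $\det[(I-tS^I(X))^{-1}(I-tS^{f_j}(X))]$. It remains to apply Lemma \ref{determinant}.

(iii) By (ii), the functions $F:=\det f_j$ and $G:=\det f_1$ on $\bB_{Nl}$ have the same zeros, with multiplicities, on every complex line through $Y$. Given a point of $\bB_{Nl}$, take $\eta>0$ small. For $X$ near this point,
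$$H(X):=\frac1{2\pi i}\int_{|t-1|=\eta}\frac FG\big(Y+t(X-Y)\big)\frac{dt}{t-1}$$
is holomorphic and satisfies $F=HG$. By symmetry, $F/G$ extends to a holomorphic function $H$ without zeros on $\bB_{Nl}$. For $X\in\bB_l$ we then have $(\det f_j(X))^N=H(I_N\otimes X)(\det f_1(X))^N$. So the divisors agree on every level.

(iv) By (i), choose a polynomial $w$ without constant term such that $\|w(T)-e\|<\eta<1/2$. If $\eta$ is small, the Riesz idempotent of $w(A^{f_1})$ for the disc $|\lambda-1|<1/2$ is close to $e_1\ne0$. Hence this disc contains a point $\lambda$ of the spectrum of $w(A^{f_1})$. Whenever $e_j=0$, in particular for $j=0$, we have $\|w(A^{f_j})/\lambda\|<1$. Now apply Lemma \ref{test} to $w/\lambda$.
\end{proof}

We say that an index $j\ge1$ is {\it simple} if there are $\cA$-invariant subspaces $\cL_j\subsetneq\cM_j$ of $\cF_j$ such that $\cJ\cL_j=0$ and
\begin{equation}\label{simple}
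E(\cF_j\otimes\CC^p)=E(\cA y\otimes\CC^p)
\end{equation}
for all $y\in\cM_j\setminus\cL_j$, all $p$, and all idempotents $E\in M_p(\cJ)$. In this case $E(\cF_j\otimes\CC^p)$ lies in $\cM_j\otimes\CC^p$ and meets $\cL_j\otimes\CC^p$ only in $0$.

\begin{lemma}\label{innersimple}
If $f_j$ is an irreducible inner function, then $j$ is simple, with $\cL_j=f_j\cF$ and $\cM_j=\cF$.
\end{lemma}
\begin{proof}
By Lemma \ref{model}(iii), $x_jf_j=f_jx_0$ for $x\in\cA$. Hence $\cL_j$ is invariant and $\cJ\cL_j=0$. Let $y\notin\cL_j$. The closed span of $\cL_j$ and the spaces $R_\alpha\cA y$ is invariant under all $R_i$ and, by Lemma \ref{model}(ii), under $A^{f_j}$. By irreducibility, it equals $\cF$. Now $E$ annihilates $\cL_j\otimes\CC^p$. Also $ER_\alpha=E(ER_\alpha)$, and $ER_\alpha\in M_p(\cA)$ by Lemma \ref{ideal}(i). So the right side of \eqref{simple} is dense in the left side. Since $E$ is a compact idempotent, both sides are finite dimensional, and they coincide.
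\end{proof}

\begin{theorem}\label{separation}
Assume that all indices $j\ge1$ are simple and that $\cZ(f_1)\ne\emptyset$. Then there is $X\in\bB$, with $0<\nu_{f_1}(X)<\infty$, such that $\nu_{f_j}=\nu_{f_1}$ whenever $f_j(X)$ is singular. For each such $j$, the $\cA$-modules $\cM_j/\cL_j$ and $\cM_1/\cL_1$ have isomorphic nonzero submodules.
\end{theorem}
\begin{proof}
We first find an idempotent in $\cJ$ that is nonzero on $\cF_1$. Taking direct sums, we see that $f_1$ has a zero on some level $Nl$. By Lemma \ref{ideal}(ii), there are an idempotent $E\in M_p(\cJ)$ and a nonzero $y=(y_1,\ldots,y_p)\in\cF_1\otimes\CC^p$ with $Ey=y$. Some component $y_a$ lies in $\cM_1\setminus\cL_1$. By \eqref{simple}, $y=E(b_1y_a,\ldots,b_py_a)$ for some $b_q\in\cA$. Hence $y_a$ is a fixed vector of the compact operator $\sum_qE_{aq}b_q\in\cJ$. The Riesz idempotent of this operator at $1$ lies in $\cJ$ and fixes $y_a$.

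Among the idempotents $e\in\cJ$ with $e_1\ne0$, choose one of least total rank. The finite dimensional algebra $e\cA e$ then has no idempotents other than $0$ and $e$. So it is a local algebra, and its only simple module is one dimensional. If $e_j\ne0$, then \eqref{simple} shows that every nonzero vector of $e\cF_j$ is cyclic for $e\cA e$. Therefore $e\cF_j=\CC\xi_j$ for some $\xi_j\in\cM_j\setminus\cL_j$, and
$$eb\xi_j=\tau(b)\xi_j,\qquad b\in\cA,$$
where the linear functional $\tau$ does not depend on $j$.

Consider the left ideal $\cI:=\{b\in\cA:\ \tau(ab)=0\text{ for all }a\in\cA\}$, and let $e_j\ne0$. If $b\xi_j\in\cL_j$, then $eab\xi_j=0$ for all $a\in\cA$, so $b\in\cI$. If $b\xi_j\notin\cL_j$, then $\xi_j\in e\cA b\xi_j$ by \eqref{simple}, so $b\notin\cI$. This gives an isomorphism of $\cA$-modules
$$(\cA\xi_j+\cL_j)/\cL_j\cong\cA/\cI.$$
By \eqref{simple} and the remark following it, the rank on $\cF_j$ of any idempotent in $M_p(\cJ)$ is equal to its rank on $(\cA/\cI)\otimes\CC^p$. This number is the same for all $j$ with $e_j\ne0$. By Lemma \ref{ideal}(iii), $\nu_{f_j}=\nu_{f_1}$ for all these $j$.

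Finally, let $X\in\bB_{Nl}$ be the point given by Lemma \ref{ideal}(iv). The order $\nu_{f_1}(X)$ is finite, because $f_1$ is invertible at $Y\otimes I_l$. The proof is complete.
\end{proof}

\begin{theorem}\label{unique}
Every free divisor $D$ is a locally finite sum of irreducible free divisors, and the terms are unique up to order. Let $m(V,D)$ be the number of times that an irreducible $V$ occurs in $D$. Then
\begin{enumerate}
\item[(i)] $m(V,D)>0$ if and only if $|V|\subset|D|$;
\item[(ii)] $m(V,D)\le m(V,D')$ whenever $D\le D'$.
\end{enumerate}
Moreover, every elementary divisor is irreducible.
\end{theorem}
\begin{proof}
First let $D$ and $D'$ be sums of elementary divisors, either finite or as in Theorem \ref{factor}. Suppose that the elementary divisor $V$ occurs $m$ times in the first sum and $m'$ times in the second. Form a sequence of irreducible inner functions $f_j$, of a common size, consisting of a function $f_1$ with divisor $V$ followed by the functions in both sums. Multiplying by constant unitaries, we arrange that $f_j(0)\ge0$. If the sequence is infinite, then $f_j(0)\to I$. This implies $\|f_j-I\|_2\to0$, because
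\begin{equation}\label{near}
\|\psi-I\|_2^2=\|2I-\psi(0)-\psi(0)^*\|\qquad\text{for every inner }\psi.
\end{equation}
Lemma \ref{innersimple} and Theorem \ref{separation} give a point $X$ such that
$$0<V(X)<\infty,\qquad D(X)=mV(X),\qquad D'(X)=m'V(X).$$
Hence $m$ depends only on $V$ and the function $D$. We denote it for the moment by $m_0(V,D)$. The same relations show that $m_0$ satisfies (i) and (ii).

Now let $D$ be any free divisor, and let $0<r<s<1$. Apply Theorem \ref{factor} to $D_s$, and then Theorem \ref{restrict} to each term. We find that $D_r=(D_s)_{r/s}$ is a finite sum of elementary divisors. By the first paragraph, its terms are exactly the nonzero dilates of the terms of $D_s$.

Choose $r_1<r_2<\cdots$ tending to $1$. For each $p$, match the terms of $D_{r_p}$ bijectively with those terms of $D_{r_{p+1}}$ of which they are the nonzero dilates. Following a term through all larger $p$, we obtain a nonzero function $V$ on $\bB$ such that each $V_r$ is elementary or zero. Call a function with this property {\it locally elementary}. We have written $D$ as a locally finite sum of locally elementary divisors.

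A locally elementary $V$ is irreducible. Otherwise, for $r$ close to $1$, the elementary divisor $V_r$ would be a sum of at least two elementary divisors, contrary to the first paragraph. Conversely, the decomposition of an irreducible divisor can have only one term. So the irreducible divisors are exactly the locally elementary ones. By Theorem \ref{restrict}, they include the elementary ones.

Finally, let $D=\sum_jV_j$ be any locally finite decomposition into irreducible divisors, and let $V$ be irreducible. Once $V_r\ne0$, the set $\{j:(V_j)_r=V_r\}$ is finite and has $m_0(V_r,D_r)$ elements. These sets decrease as $r$ increases, so they are eventually equal to $\{j:V_j=V\}$. Therefore $V$ occurs exactly $\lim_{r\to1}m_0(V_r,D_r)$ times. This proves uniqueness, as well as (i) and (ii).
\end{proof}

\section{The Blaschke condition and the zero sets of $\Htwo$}

We can now prove the main result of the paper. Its last assertion shows that the sharp form of Jensen's inequality is multiplicative over the components.

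\begin{theorem}\label{main}
Let $D=\sum_jV_j$ be the decomposition of a free divisor into irreducible ones, and let $k\ge1$. The following statements are equivalent:
\begin{enumerate}
\item[(i)] $D\le\nu_g$ for some nondegenerate $g\in\Htwo(M_k)$;
\item[(ii)] $D=\nu_\theta$ for some inner function $\theta\in\Hinf(M_k)$;
\item[(iii)] $\sum_j\delta_k(V_j)<\infty$.
\end{enumerate}
In this case,
\begin{equation}\label{extremal}
\sup_g\frac{|\det g(0)|}{\Delta(g)}=\prod_j\big(1-\delta_k(V_j)\big),
\end{equation}
where $g$ runs over all the functions in {\rm(i)}.
\end{theorem}
\begin{proof}
Clearly, (ii) implies (i). Assume (i), and write $\nu_g=\sum_p\nu_{\chi_p}$ as in Theorem \ref{factor}. By Theorem \ref{unique}, the nonzero terms form the irreducible decomposition of $\nu_g$, and there is an injection $j\mapsto p(j)$ such that $V_j=\nu_{\chi_{p(j)}}$. Hence $\delta_k(V_j)\le1-|\det\chi_{p(j)}(0)|$. Theorem \ref{factor} now gives (iii) and the inequality $\le$ in \eqref{extremal}.

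Assume (iii), and let $0<\eta<1$. By the definition of $\delta_k$ and by \eqref{innerpart}, there are $k\times k$ inner functions $\theta_j$ such that
$$\nu_{\theta_j}=V_j,\qquad\theta_j(0)\ge0,\qquad\det\theta_j(0)\ge(1-2^{-j}\eta)\big(1-\delta_k(V_j)\big).$$
If there are finitely many, let $\theta$ be their product. Otherwise, note that the numbers $\|I-\theta_j(0)\|\le1-\det\theta_j(0)$ are summable. So $\theta_{p+1}(0)\cdots\theta_q(0)\to I$ as $p\to\infty$, uniformly in $q>p$. By \eqref{near}, the products $\theta_1\cdots\theta_q$ converge in $\Htwo(M_k)$ to a function $\theta$. The translates of its columns under the operators $R_\alpha$ are orthonormal, so $\theta$ is inner.

In the same way, $\theta=\theta_1\cdots\theta_p\psi_p$, where $\psi_p$ is inner and $\psi_p(0)\to I$. By Lemma \ref{schwarz}, $\psi_p$ has no zeros in a given ball $r\bB$, $r<1$, when $p$ is large. Hence $\nu_\theta=D$, which proves (ii). Moreover, $\Delta(\theta)=1$ and $|\det\theta(0)|\ge(1-\eta)\prod_j(1-\delta_k(V_j))$. Letting $\eta\to0$ completes the proof.
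\end{proof}

In particular, if $f$ and $h$ are nondegenerate free holomorphic functions and $fh$ or $hf$ belongs to $\Htwo(M_k)$, then $f$ has the divisor of an inner function. Using Theorem \ref{unique}(i), we also obtain a version without multiplicities.

\begin{corollary}
Let $f$ be a nondegenerate free holomorphic function. Then $\cZ(f)\subset\cZ(g)$ for some nondegenerate $g\in\Htwo(M_k)$ if and only if
$$\sum_{|V|\subset\cZ(f)}\delta_k(V)<\infty,$$
where the sum is over distinct irreducible free divisors. In this case, $\cZ(f)$ is exactly the zero set of a $k\times k$ inner function.
\end{corollary}

\section{Weights of algebraic components and a Jensen formula}

In this section we compute $\delta_k$ for the divisors of monic linear pencils, give some examples, and deduce a Jensen formula for polynomials.

For $C\in M_m^n$, put
$$L_C:=I-\sum_{i=1}^nC_iZ_i,\qquad V_C:=\nu_{L_C},\qquad\Phi(P):=\sum_{i=1}^nC_i^*PC_i.$$
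Replacing $C$ by $P^{1/2}CP^{-1/2}$ does not change $V_C$, and moves a given $P>0$ to $I$.

Suppose that $C$ is {\it irreducible}, that is, it has no nontrivial common invariant subspace. By the Perron--Frobenius theorem for positive maps \cite{EH}, there is $P_0>0$ with $\Phi(P_0)=\rho(C)^2P_0$. If $P_0=I$, then $\|\sum C_i\otimes X_i\|\le\rho(C)\|X\|$. So $V_C=0$ if $\rho(C)\le1$. If $\rho(C)>1$, then $L_C$ is singular at $\overline C/\rho(C)^2$, which is similar to a tuple of norm $1/\rho(C)$. Thus, setting $r(V):=\inf\{\|X\|:X\in|V|\}$, we have $r(V_C)=1/\rho(C)$.

\begin{theorem}\label{weight}
Let $C\in M_m^n$ be irreducible, with $\rho(C)>1$. Then $V_C$ is an irreducible free divisor, and
\begin{equation}\label{capacity}
1-\delta_k(V_C)=\sup\Big\{\Big(\frac{\det P}{\det\Phi(P)}\Big)^{1/2}:\ 0<P\le\Phi(P),\ \rank(\Phi(P)-P)\le k\Big\}.
\end{equation}
If there is no such $P$, then $\delta_k(V_C)=\infty$.
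\end{theorem}
\begin{proof}
Let $\chi$ be any irreducible inner function with $0\ne\nu_\chi\le V_C$. Such functions exist by Theorem \ref{factor}. Take $f_1:=\chi$ and $f_2:=L_C$, brought to a common size by adding identity blocks. Both are invertible at $0$, so we may use the base point $Y=0\in\bB_1$. Then
$$A_i^f=R_i^*\big(I-ff(0)^{-1}\varepsilon\big),\qquad i=1,\ldots,n.$$
On the constants, $A_i^{f_2}$ acts as $C_i\oplus0$. By Lemma \ref{ideal}(i), if $x\in\cJ$, then each $xR_\alpha$ maps the constants of $\cF_2$ into $\CC^m$. Hence $\cJ\cF_2\subset\CC^m$. Since $C$ is irreducible, the index $2$ is simple, with $\cL_2=0$ and $\cM_2=\CC^m$.

As $\cZ(\chi)\subset\cZ(L_C)$, Theorem \ref{separation} shows that $\nu_\chi=V_C$. In particular, $V_C$ is irreducible. The same theorem gives an injective linear map $\iota:\CC^m\to\cF/\chi\cF$ that intertwines $C_i$ with $A_i^\chi$. This quotient is not affected by the identity blocks.

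Now let $g\in\Hinf(M_k)$ satisfy $\|g\|_\infty\le1$ and $\nu_g=V_C$. By Theorem \ref{factor}, we can take $\chi$ of size $k$ with $|\det g(0)|\le|\det\chi(0)|$. Put $\cK:=\cF\ominus\chi\cF$ and $c:=\chi(0)^{-1}\varepsilon|_\cK$. For $h\in\cK$, the vector $h-\chi ch$ vanishes at $0$ and is orthogonal to each $R_i\chi\cF$. Hence $\cK$ is invariant under $A^\chi$, and
$$\sum_i\|A_i^\chi h\|^2=\|h-\chi ch\|^2=\|h\|^2+\|ch\|^2.$$
Regard $\iota$ as a map into $\cK$, and put $P:=\iota^*\iota>0$. Then $\Phi(P)-P=\iota^*c^*c\iota$ is positive and has rank at most $k$. Since $\varepsilon P_\cK\varepsilon^*=I-\chi(0)\chi(0)^*$, we have $I+cc^*=(\chi(0)^*\chi(0))^{-1}$. Therefore
$$\frac{\det\Phi(P)}{\det P}=\det(I+c\iota P^{-1}\iota^*c^*)\le\det(I+cc^*)\le|\det g(0)|^{-2}.$$
This proves the inequality $\le$ in \eqref{capacity}, as well as the last assertion.

Conversely, let $P$ be admissible in \eqref{capacity}. We may assume that $P=I$. Then $G:=\Phi(I)=I+c^*c$ for some $c:\CC^m\to\CC^k$. Put $B_i:=C_iG^{-1}$ and $\Psi(Q):=\sum_iB_i^*QB_i$, so that $\Psi(I)=G^{-1}\le I$. Define
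\begin{equation}\label{blaschke}
g:=(I+cc^*)^{-1/2}\Big[I-c\Big(\sum_{|\alpha|\ge1}B_\alpha Z_\alpha\Big)c^*\Big].
\end{equation}
Since $c^*(I+cc^*)^{-1}c=I-\Psi(I)$, the coefficients $g_\alpha$ satisfy
$$\sum_\alpha g_\alpha^*g_\alpha=(I+cc^*)^{-1}+c\sum_{p\ge1}\Psi^p\big(I-\Psi(I)\big)c^*\le(I+cc^*)^{-1}+cG^{-1}c^*=I.$$
The pencil $L_B$ is invertible on $\bB$. Using $\det(I-ab)=\det(I-ba)$ and $B_iG=C_i$, we obtain
$$\det g(X)=(\det G)^{-N/2}\,\frac{\det L_C(X)}{\det L_B(X)},\qquad X\in\bB_N.$$
Thus $\nu_g=V_C$, $\Delta(g)\le1$, and $\det g(0)=(\det G)^{-1/2}$. Passing to the inner factor of $g$ by \eqref{innerpart}, we get the inequality $\ge$ in \eqref{capacity}.
\end{proof}

Lemma \ref{schwarz} gives $\delta_k(V)\ge1-r(V)$ for every irreducible $V$. If $m\le k$, the choice $P=P_0$ gives $\delta_k(V_C)\le1-r(V_C)^m$. So in the following case the Blaschke condition takes its classical form.

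\begin{corollary}
Suppose that each component $V_j$ of a free divisor $D$ is defined by an irreducible monic pencil of size at most $k$. Then $D$ is the divisor of a function in $\Htwo(M_k)$ if and only if $\sum_j(1-r(V_j))<\infty$.
\end{corollary}

\begin{remark}\rm
For $n\ge2$, the condition $\sum_j(1-r(V_j))<\infty$ is necessary but not sufficient in general. Let $a>1$, and take $C_1:=\sum_{p<m}E_{p,p+1}$ and $C_2:=aE_{m,1}$, where $E_{p,q}$ are the matrix units. Then $V_C$ is the divisor of $1-aZ_1^{m-1}Z_2$, and $r(V_C)=a^{-1/m}$. We have
$$\Phi(P)=\frac12\sum_{\pm}(C_1\pm C_2)^*P(C_1\pm C_2),\qquad|\det(C_1\pm C_2)|=a.$$
By the concavity of $\log\det$, $\det\Phi(P)\ge a^2\det P$. Equality holds for $P=I$, and $\Phi(I)-I$ is positive of rank one. Hence $\delta_k(V_C)=1-1/a$ for all $k$. Taking $m=j$ and $a=1+1/j$, we obtain a free divisor $\sum_jV_j$ such that $\sum_j(1-r(V_j))<\infty$, although no nondegenerate function in any $\Htwo(M_k)$ is singular on all of its support.
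\end{remark}

\begin{remark}\rm
The weights do depend on $k$. Let $n=3$ and $C_i:=t\sigma_i$, where $\sigma_i$ are the Pauli matrices and $t>1/\sqrt3$. Then $\Phi(P)=t^2(2\operatorname{tr}(P)I-P)$, so it suffices to consider $P=\operatorname{diag}(1,y)$ with $0<y\le1$. For such $P$ we have $\Phi(P)=t^2\operatorname{diag}(1+2y,2+y)$. When $k\ge2$, the best choice is $y=1$, and $\delta_k(V_C)=1-1/(3t^2)$. When $k=1$, the rank condition forces $y=(1-t^2)/(2t^2)$. Hence
$$\delta_1(V_C)=1-\Big(\frac{1-t^2}{t^2(1+3t^2)}\Big)^{1/2}\quad\text{if }t<1,\qquad\delta_1(V_C)=\infty\quad\text{if }t\ge1.$$
\end{remark}

For a square matrix polynomial $f$, we define the two-sided Szeg\H o infimum
$${\bf M}(f):=\inf\frac{\Delta\big(u(f\oplus I_l)v\big)}{|\det u(0)\det v(0)|}.$$
Here $l\ge0$, and $u,v$ run over the square matrix polynomials that are invertible at the origin. For an irreducible tuple $C$, put $\mu(C):=1$ if $\rho(C)\le1$, and
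$$\mu(C):=\inf\Big\{\Big(\frac{\det\Phi(P)}{\det P}\Big)^{1/2}:\ 0<P\le\Phi(P)\Big\}\quad\text{if }\rho(C)>1.$$
We recall Higman's linearization (see \cite{Co}). If $f(0)$ is invertible, then $u(f\oplus I)v=L_C$ for some tuple $C$ and some matrix polynomials $u,v$ with polynomial inverses.

\begin{theorem}\label{jensen}
Let $f$ be a square matrix polynomial with $f(0)$ invertible, and let $L_C$ be a linearization of $f$. If $C^{(1)},\ldots,C^{(q)}$ are the irreducible diagonal blocks in a block triangular form of $C$, then
$$\log{\bf M}(f)=\log|\det f(0)|+\sum_{p=1}^q\log\mu(C^{(p)}).$$
\end{theorem}
\begin{proof}
From the definition, ${\bf M}(f)=|\det f(0)|\,{\bf M}(L_C)$. If $g=u(L_C\oplus I)v$, then $\nu_g\ge\sum_pV_{C^{(p)}}$ and $\det g(0)=\det u(0)\det v(0)$. So \eqref{extremal} and \eqref{capacity} give ${\bf M}(L_C)\ge\prod_p\mu(C^{(p)})$.

The function $C\mapsto{\bf M}(L_C)$ is invariant under similarity and submultiplicative on direct sums. It is also upper semicontinuous, being an infimum of continuous functions. The tuple $\bigoplus_pC^{(p)}$ is a limit of tuples similar to $C$. Hence it is enough to prove that ${\bf M}(L_C)\le\mu(C)$ when $C$ is irreducible. By truncation, we may use any $u\in\Htwo(M_m)$ with $u(0)$ invertible in the infimum.

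If $\rho(C)\le1$, we may assume that $\Phi(I)\le I$. For $0<s<1$, take $u:=L_{sC}^{-1}$ and $v:=I$. Then $uL_C=I-(1-s)\sum_{|\alpha|\ge1}s^{|\alpha|-1}C_\alpha Z_\alpha$, so $\|uL_C\|_2^2\le1+\frac{1-s}{1+s}$. Letting $s\to1$, we get ${\bf M}(L_C)\le1$.

Now let $\rho(C)>1$. Adding small multiples of $P_0$, we see that it suffices to consider those $P$ for which $\Phi(P)-P$ is positive definite. We may assume that $P=I$. Then we can take $k=m$ and $c$ invertible in \eqref{blaschke}, and we obtain
$$g=uL_Cv,\qquad\text{where}\quad u:=(I+cc^*)^{-1/2}cL_B^{-1},\quad v:=c^{-1}.$$
The series $u$ is in $\Htwo(M_m)$, because $\|\Psi(I)\|<1$. Since $\Delta(g)\le1$ and $\det u(0)\det v(0)=(\det G)^{-1/2}$, it follows that ${\bf M}(L_C)\le(\det\Phi(I))^{1/2}$. This completes the proof.
\end{proof}

By Theorems \ref{unique} and \ref{weight}, the sum in Theorem \ref{jensen} depends only on $\nu_f$ and is additive in it. Therefore ${\bf M}(fg)={\bf M}(f){\bf M}(g)$ for polynomials invertible at the origin. When $n=1$, the nonzero blocks are the reciprocals $\lambda$ of the roots of $\det f$, and $\mu(\lambda)=\max\{1,|\lambda|\}$. In that case ${\bf M}(f)$ is the Mahler measure of $\det f$, and the formula is Jensen's.

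\end{document}
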